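\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\MM}{{\mathcal M}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\dyw}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capp}{\operatorname{cap}_p}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the Klimsiak--Rozkosz theorem on diffuse measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
{\small
Let $\Omega\subset\BR^d$ be bounded and open, $Q=(0,T)\times\Omega$ and $p>1$.
Klimsiak and Rozkosz proved that a bounded signed Radon measure on $Q$ of the
form $f+\dyw(G)+g_t$, with $f\in L^1(Q)$, $G\in(L^{p'}(Q))^d$ and
$g\in L^p(0,T;W^{1,p}_0(\Omega)\cap L^2(\Omega))$, vanishes on sets of zero
parabolic $p$-capacity. We deduce this directly from the definition of the
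capacity by testing the measure against an explicit smooth function. The proof
uses mollification, the chain rule and H\"older's inequality. No parabolic
equation is solved, and no result of potential theory is needed.}

\section{Introduction}
\label{sec1}

Fix $T>0$, $1<p<\infty$ and a bounded open set $\Omega\subset\BR^d$. Write
$Q=(0,T)\times\Omega$ and $p'=p/(p-1)$, and consider the spaces
\[
V=W^{1,p}_0(\Omega)\cap L^2(\Omega),\qquad
W=\{u\in L^p(0,T;V):u_t\in L^{p'}(0,T;V')\}
\]
with the norms
\[
\|v\|_V=\|v\|_{L^p}+\|\nabla v\|_{L^p}+\|v\|_{L^2},\qquad
\|u\|_W=\|u\|_{L^p(0,T;V)}+\|u_t\|_{L^{p'}(0,T;V')}.
\]
Following \cite{DPP,Pi}, the parabolic $p$-capacity of a Borel set
$B\subset Q$ is
\begin{equation}
\label{eq1.1}
\capp(B)=\inf_O\,\inf\{\|u\|_W:u\in W,\ u\ge\mathbf{1}_O\mbox{ a.e. in }Q\},
\end{equation}
where $O$ runs over the open sets with $B\subset O\subset Q$. Passing to an
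equivalent norm on $V$ does not change the sets of zero capacity.

We write $\MM_b(Q)$ for the bounded signed Radon measures on $Q$, and
$\MM_{0,b}(Q)$ for the diffuse ones, that is, those vanishing on all Borel sets
of zero capacity. By a theorem of Droniou, Porretta and Prignet \cite{DPP},
which underlies their treatment of parabolic equations with measure data, each
$\mu\in\MM_{0,b}(Q)$ can be represented as
\begin{equation}
\label{eq1.2}
\mu=f+\dyw(G)+g_t,\qquad f\in L^1(Q),\quad G\in(L^{p'}(Q))^d,\quad
g\in L^p(0,T;V).
\end{equation}

The stationary analogue of (\ref{eq1.2}), which has no term $g_t$,
characterizes diffuse measures (Boccardo, Gallou\"et and Orsina \cite{BGO}).
In the parabolic case, Petitta, Ponce and Porretta
\cite[Proposition 3.1]{PPP} showed that a measure satisfying (\ref{eq1.2}) is
diffuse when $g$ is bounded. Since $\mu$ is signed, one wants uniformly bounded
test functions. They use $\eta H(u)$, where $\eta$ is a cut-off function, $H$
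is a smooth truncation, and $u$ is small in $W$ and at least $1$ on a given
compact set of zero capacity. Then $u_t$ is paired with $\eta gH'(u)$. The
gradient of this function contains the term $\eta gH''(u)\nabla u$, and this is
where the bound on $g$ is needed.

Klimsiak and Rozkosz \cite{KR} removed the boundedness assumption. They solve
the parabolic $p$-Laplace equation with mollified data, prove that the
solutions converge strongly, and recover the non-diffuse part of the measure
from the energy of the solutions at high levels, in the spirit of \cite{PP}.
Their argument relies on the existence theory of \cite{DPP}, the cut-off
functions of \cite{Pe}, and the capacitary estimates and equidiffuse sequences
of \cite{PPP}. For $p=2$, a probabilistic proof valid for time dependent
Dirichlet forms is given in \cite{KR2}.

This note gives an elementary proof of the theorem of \cite{KR}, for all $p>1$.
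We keep the outline of \cite[Proposition 3.1]{PPP} and change the test
function: instead of truncating $u$, we truncate $|g|$ and $|g+u|$ and add the
results. The sum is large where $u$ is large, because
\[
|g|+|g+u|\ge|u|.
\]
By the chain rule, the product of $g_t$ with a function of $g$ is an exact time
derivative. The same holds for a function of $g+u$, up to the pairing of $u_t$
with that function, and this pairing is small. The product $g\nabla u$ never
appears.

\section{Main result}
\label{sec2}

Functions on $Q$ are extended by zero to $\BR\times\BR^d$, the gradient
$\nabla$ is taken in $x$, and $\langle\cdot,\cdot\rangle$ is the pairing of
$V'$ with $V$. We write
\[
\|w\|=\Big(\int_{\BR}\big(\|w(t)\|_{L^p(\BR^d)}+\|\nabla w(t)\|_{L^p(\BR^d)}
+\|w(t)\|_{L^2(\BR^d)}\big)^p\,dt\Big)^{1/p},
\]
so that $\|w\|=\|w\|_{L^p(0,T;V)}$ for $w\in L^p(0,T;V)$. A mollifier is an
even nonnegative function $j\in C_c^\infty(\BR\times\BR^d)$ with integral $1$.
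Minkowski's inequality gives $\|j*w\|\le\|w\|$.

Put $q=\min\{p,2\}$ and, for $m\ge1$,
\[
\theta_m(s)=\min\{|s|/m,1\},\quad s\in\BR.
\]
Then
\begin{equation}
\label{eq2.1}
\theta_m(a)+\theta_m(a+b)\ge1\quad\mbox{for all }a\in\BR,\ b\ge m,
\end{equation}
since either one of the two terms equals $1$, or their sum is
$(|a|+|a+b|)/m\ge b/m$.

\begin{lemma}
\label{lem2.1}
Let $\eta\in C_c^\infty(Q)$ and let $j$ be a mollifier with
$\supp\eta+\supp j\subset Q$. For $w\in L^p(0,T;V)$ and $m\ge1$, the function
\[
\zeta^w=j*\big(\eta\,\theta_m(j*w)\big)\in C_c^\infty(Q)
\]
satisfies
\begin{equation}
\label{eq2.2}
\|\zeta^w\|\le\frac{C}{m}\|w\|,\qquad
\Big|\int_Qw\,\zeta^w_t\,dt\,dx\Big|\le\frac{C}{m^{q-1}}\|w\|^q,
\end{equation}
where $C$ depends only on $\eta$ and $p$.
\end{lemma}

\begin{proof}
The function $v=j*w$ is smooth and $\|v\|\le\|w\|$. Since
$|\theta_m(v)|\le|v|/m$ and $|\nabla\theta_m(v)|\le|\nabla v|/m$ a.e.,
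\[
\|\zeta^w\|\le\|\eta\,\theta_m(v)\|
\le\frac{\|\eta\|_\infty+\|\nabla\eta\|_\infty}{m}\,\|w\|.
\]
Let $\Theta_m(s)=\int_0^s\theta_m(\sigma)\,d\sigma$. Using Fubini's theorem and
the fact that $j_t$ is odd, and then the chain rule, we get
\[
\int_Qw\,\zeta^w_t\,dt\,dx=-\int_Qv_t\,\eta\,\theta_m(v)\,dt\,dx
=\int_Q\eta_t\,\Theta_m(v)\,dt\,dx.
\]
As $0<q-1\le1$, we have $|\Theta_m(s)|\le|s|\,\theta_m(s)\le|s|(|s|/m)^{q-1}$.
The last integral is therefore at most $m^{1-q}\int_Q|\eta_t||v|^q\,dt\,dx$ in
absolute value. Since $q\le p$ and $\|v\|_{L^p(Q)}\le\|w\|$, H\"older's
inequality gives the second estimate.
\end{proof}

The computation in Lemma \ref{lem2.1} is a standard one in the theory of
renormalized solutions. In \cite{KR} a similar even truncation is applied to
the solutions of the approximating equations. What is new here is its
application to the pair $g$, $g+u$, combined with (\ref{eq2.1}).

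\begin{theorem}[Klimsiak and Rozkosz \cite{KR}]
\label{th2.2}
Let $\mu\in\MM_b(Q)$, $f\in L^1(Q)$, $G\in(L^{p'}(Q))^d$ and
$g\in L^p(0,T;V)$. If
\begin{equation}
\label{eq2.3}
\int_Q\zeta\,d\mu=\int_Q(f\zeta-G\cdot\nabla\zeta-g\,\zeta_t)\,dt\,dx
\quad\mbox{for all }\zeta\in C_c^\infty(Q),
\end{equation}
then $\mu\in\MM_{0,b}(Q)$.
\end{theorem}

\begin{proof}
Let $B\subset Q$ be a Borel set with $\capp(B)=0$. By (\ref{eq1.1}), for each
$m\ge1$ there are an open set $O$ and a function $u\in W$ such that
\begin{equation}
\label{eq2.4}
B\subset O\subset Q,\qquad u\ge m\mbox{ a.e. in }O,\qquad\|u\|_W\le1.
\end{equation}
Thus the Lebesgue measure of $B$ is at most $m^{-p}$ for every $m$, and so is
zero. Replacing $\mu$ by $\mu-f\,dt\,dx$, we may assume that $f=0$. It suffices
to show that $\mu^+(B)=0$, because the same argument applies to $-\mu$. By the
Hahn decomposition and inner regularity, this reduces to showing that
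$\mu^+(K)=0$ for each compact $K\subset B$ with $\mu^-(K)=0$.

Fix such a set $K$, an open set $U$ with $K\subset U\subset Q$, and
$\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ in a neighbourhood of
$K$. Given $m\ge1$, take $O,u$ as in (\ref{eq2.4}). Then take a mollifier $j$
supported in a closed ball $S$ centred at the origin, so small that
\[
\supp\eta+S\subset U,\qquad K+S+S\subset O\cap\{\eta=1\}.
\]
In the notation of Lemma \ref{lem2.1}, our test function is
\[
\zeta=\zeta^g+\zeta^{g+u}
=j*\Big(\eta\,\big[\theta_m(j*g)+\theta_m(j*g+j*u)\big]\Big).
\]
The expression in square brackets takes values in $[0,2]$. On $K+S$ we have
$\eta=1$ and $j*u\ge m$, so there it is at least $1$ by (\ref{eq2.1}). Hence
\begin{equation}
\label{eq2.5}
\mathbf{1}_K\le\zeta\le2\cdot\mathbf{1}_U.
\end{equation}

Insert $\zeta$ in (\ref{eq2.3}) and write $g=(g+u)-u$ in the term containing
$\zeta^{g+u}_t$. By the definition of the weak derivative $u_t$,
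\begin{align*}
\int_Q\zeta\,d\mu
&=-\int_QG\cdot\nabla\zeta\,dt\,dx-\int_0^T\langle u_t,\zeta^{g+u}\rangle\,dt\\
&\quad-\int_Qg\,\zeta^g_t\,dt\,dx-\int_Q(g+u)\,\zeta^{g+u}_t\,dt\,dx.
\end{align*}
By (\ref{eq2.4}), $\|u_t\|_{L^{p'}(0,T;V')}\le1$, and both $\|g\|$ and
$\|g+u\|$ are at most $M=\|g\|+1$. We apply the first estimate in (\ref{eq2.2})
to the first two terms, and the second estimate to the last two. Together with
(\ref{eq2.5}), this gives
\[
\mu^+(K)-2\mu^-(U)\le\int_Q\zeta\,d\mu
\le\big(2\|G\|_{L^{p'}(Q)}+1\big)\frac{CM}{m}+\frac{2CM^q}{m^{q-1}}.
\]
The constants $C$ and $M$ do not depend on $m$, $u$ or $j$, and $q>1$. Letting
$m\to\infty$, we obtain $\mu^+(K)\le2\mu^-(U)$. Taking the infimum over $U$
yields $\mu^+(K)\le2\mu^-(K)=0$.
\end{proof}

\end{document}
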